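# Post-selection versus nonnegative rational degree: the sharp inequalities

Claude

*Autonomous unpublished manuscript*

## Abstract

Cade proved that post-selected randomized query complexity lies between the nonnegative rational approximate degree and twice that degree. We strengthen both inequalities. The lower bound holds with a strictly smaller approximation error, which we determine exactly. The upper bound improves to an additive one, which makes the two measures equal when the error is small enough in terms of the input length and the degree. We prove matching lower bounds, which show in particular that the constant 2 cannot be lowered uniformly.

The main tool is a totalization theorem. Every partial function can be turned into a monotone total function with exactly the same post-selected complexity and nonnegative rational degree, at every positive error, whenever these values are at least 3. We also obtain a monotone total function on $N$ bits that has a three-query post-selected algorithm but requires decision lists of width $\Omega(N/\log N)$.

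## 1. Introduction

### Definitions

Throughout, $f:D\to\{0,1\}$ is nonconstant, with $D\subseteq\{0,1\}^N$. It is *total* if $D$ is the whole cube. A *term* of width $k$ is a product of $k$ literals $x_i$ or $1-x_i$ on distinct variables. A *conical $d$-junta* is a nonnegative linear combination of terms of width at most $d$.

- $\mathsf{rdeg}^+_\epsilon(f)$ is the least $d$ for which there are conical $d$-juntas $P,Q$ with $Q>0$ and $|P/Q-f|\le\epsilon$ on $D$.
- $\mathsf{PostR}_\epsilon(f)$ is the least depth of a randomized decision tree with outputs $0,1,\perp$ such that, on every $x\in D$, the output differs from $\perp$ with positive probability and, conditioned on this, equals $f(x)$ with probability at least $1-\epsilon$.
- $\mathsf{DL}(f)$ is the least width of a decision list for $f$. This is a sequence of labelled terms such that every $x\in D$ satisfies some term, and the first such term has label $f(x)$.

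Errors lie in $(0,1/2)$ unless stated otherwise. We write
$$\lambda_\epsilon=\frac{1-\epsilon}{\epsilon}.$$

### Previous results

The main theorem of Cade [3] is
$$\mathsf{rdeg}^+_\epsilon(f)\le \mathsf{PostR}_\epsilon(f)\le 2\,\mathsf{rdeg}^+_\epsilon(f).\tag{1}$$
His proof has a free repetition parameter, and so also gives
$$\mathsf{PostR}_\delta(f)\le\left\lceil\frac{2\ln\lambda_\delta}{\ln\lambda_\epsilon}\right\rceil\mathsf{rdeg}^+_\epsilon(f).\tag{2}$$
Cade notes that his theorem breaks down at $\epsilon=0$.

The quantum analogue of (1) is due to Mahadev and de Wolf [9]. Kothari, Kovacs-Deak, Wang and Yang [8] recently removed its factor 2 at zero error. To my knowledge, (1) and (2) are the best known classical bounds, and their tightness has not been determined.

### New results

Let $\alpha(\epsilon)$ be the positive root of $2\lambda_\epsilon^2\alpha^2=1-\alpha$, that is,
$$\alpha(\epsilon)=\frac{2}{1+\sqrt{1+8\lambda_\epsilon^2}}.$$
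We have $\alpha(\epsilon)<\epsilon$, because $2\lambda_\epsilon^2\epsilon^2=2(1-\epsilon)^2>1-\epsilon$. As $\epsilon\to0$, $\alpha(\epsilon)\sim\epsilon/\sqrt2$.

**Theorem 1 (strengthening of (1)).** Let $f$ be a partial or total function on $N$ bits, and let $d=\mathsf{rdeg}^+_\epsilon(f)$. Then
$$\mathsf{rdeg}^+_{\alpha(\epsilon)}(f)\ \le\ \mathsf{PostR}_\epsilon(f)\ \le\ d+\min\Big\{d,\ \big\lfloor (N-d+1)\,\lambda_\epsilon^{-1/(2d)}\big\rfloor\Big\}.$$
More precisely, suppose that $d\le w\le N$ and
$$\binom Nd<\sqrt{\lambda_\epsilon}\,\binom wd.\tag{3}$$
Then $\mathsf{PostR}_\delta(f)\le\mathsf{DL}(f)\le w$ for every $\delta>0$. In particular, $\mathsf{PostR}_\epsilon(f)=\mathsf{rdeg}^+_\epsilon(f)$ whenever $\lambda_\epsilon>\binom Nd^2$.

Query measures usually satisfy much stronger relations on total functions than on partial ones. The next theorem shows that these two measures do not.

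**Theorem 2 (totalization).** For every partial function $f$ on $n$ bits there is a monotone total function $F$ such that, for every $\epsilon\in(0,1/2)$ and both $M\in\{\mathsf{PostR}_\epsilon,\mathsf{rdeg}^+_\epsilon\}$,
$$M(f)\le M(F)\le\max\{M(f),3\}.$$
If the domain of $f$ is decided by a fan-in-two circuit of size $s$, then $F$ has $O(n^2(n+s))$ variables.

**Theorem 3 (optimality).** Fix $d\ge3$.

(a) For all $\epsilon,\delta$, some monotone total function with $\mathsf{rdeg}^+_\epsilon=d$ attains equality in (2).

(b) For every $\epsilon$ and every integer $b$ with $d\le b\le 2d$, some monotone total function has $(\mathsf{rdeg}^+_\epsilon,\mathsf{PostR}_\epsilon)=(d,b)$.

(c) For every $\epsilon$ and every $\eta<\alpha(\epsilon)$, some monotone total function has $\mathsf{PostR}_\epsilon=d$ and $\mathsf{rdeg}^+_\eta\ge2d$.

(d) Let $N_0=\Theta_d(\epsilon^{-1/(2d)})$ be the least positive integer with $\binom{N_0}{d}\ge\sqrt{\lambda_\epsilon}\binom{2d-1}{d}$. No function on fewer than $N_0$ bits has $(\mathsf{rdeg}^+_\epsilon,\mathsf{PostR}_\epsilon)=(d,2d)$. For all sufficiently small $\epsilon$, this pair is attained by a partial function on $N_0+2d-1$ bits, and by a monotone total function on $O(d^2N_0)$ bits.

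If partial functions are allowed, all four statements also hold for $d=1,2$.

Thus $\alpha(\epsilon)$ is exactly the right error in Theorem 1. For small errors, condition (3) locates the input length at which the factor 2 first occurs to within $2d-1$ bits.

**Theorem 4 (error reduction for total functions).** There is a constant $c>0$ such that, for all large $N$, some monotone total $F$ on $N$ bits satisfies
$$\mathsf{PostR}_{1/4}(F)\le3\qquad\text{and}\qquad \mathsf{DL}(F)\ge cN/\log N.$$
Moreover, $\mathsf{PostR}_\delta(F)=\Theta(\log(1/\delta))$ for $2^{-cN/\log N}\le\delta\le1/4$. The three-query algorithm avoids $\perp$ with probability $N^{-O(1)}$.

Decision-list width is the query analogue of $\mathsf{P^{NP}}$ [4], so this separates $\mathsf{PostBPP}$ from $\mathsf{P^{NP}}$ in query complexity by a total function. Without post-selection no such separation exists, since deterministic query complexity is at most cubic in randomized query complexity for total functions [10]. In communication complexity, Wang and Wu [15] recently separated $\mathsf{BPP}$ from $\mathsf{P^{NP}}$ by a total function.

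Finally, known tools settle the missing endpoint of (1).

**Proposition 5 (zero error).** For total $f$,
$$\mathsf{rdeg}^+_0(f)\le\mathsf{PostR}_0(f)\le\mathsf{rdeg}^+_0(f)^2,$$
and the upper bound is tight up to a constant factor.

### Sources of the ideas

Adding a proof of the promise to the input is the idea behind cheat sheets [1]. Our proofs of the promise are locally zero-knowledge, in the spirit of [7]. They combine modular Tseitin constraints [14, 2] with the secret-shared circuits of Ishai, Sahai and Wagner [6]. The feature we need is exact accounting: reading $k$ bits of the extended input must reveal at most $k$ bits of the original input.

## 2. Preliminaries

The following normal form is standard; see [3, 5].

**Lemma 6.** $\mathsf{PostR}_\epsilon(f)\le d$ if and only if there are conical $d$-juntas $A_0,A_1$ such that
$$A_{f(x)}(x)>0\quad\text{and}\quad A_{f(x)}(x)\ge\lambda_\epsilon A_{1-f(x)}(x)\qquad\text{for all }x\in D.$$

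*Proof.* Given an algorithm, let $A_b(x)$ be its probability of outputting $b$. This is a nonnegative combination of the terms describing its leaves.

Conversely, choose a term of $A_0$ or $A_1$ with probability proportional to its coefficient, and query its variables. Output $b$ if the term is satisfied and came from $A_b$. Otherwise output $\perp$. ∎

We record two consequences.

First, suppose $P/Q$ approximates $f$ with error $\epsilon$. The pair $A_1=P^k$, $A_0=(\sqrt{\epsilon(1-\epsilon)}\,Q)^k$ satisfies the conditions of Lemma 6 with ratio $\lambda_\epsilon^{k/2}$. This is Cade's proof of (2).

Second,
$$\mathsf{PostR}_\delta(f)\le\mathsf{DL}(f)\qquad\text{for all }\delta>0.\tag{4}$$
To see this, give the $i$th term of the list weight $(1+\lambda_\delta)^{-i}$, and put it in $A_b$ if its label is $b$. Each weight is at least $\lambda_\delta$ times the sum of all later weights.

From now on, $M$ denotes either $\mathsf{PostR}_\epsilon$ or $\mathsf{rdeg}^+_\epsilon$.

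**Lemma 7 (averaging).** For each $x$ in the domain of $f$, let $Z_x$ be a random point in the domain of $g$ that always satisfies $g(Z_x)=f(x)$. Suppose that, for each term $T$ of width at most $k$, the function $x\mapsto\mathbb E\,T(Z_x)$ agrees with a conical $\ell$-junta on the domain of $f$. Then $M(g)\le k$ implies $M(f)\le\ell$.

*Proof.* Each measure asks for a pair of conical juntas, $(P,Q)$ or $(A_0,A_1)$, whose value at each input lies in a convex subset of $\mathbb R^2$ determined by the function value. Evaluate the pair for $g$ at $Z_x$ and take expectations. ∎

Let $f\circ\oplus_d$ be obtained from $f$ by replacing each variable with the parity of $d$ new variables.

**Lemma 8.** $M(f\circ\oplus_d)=d\,M(f)$.

*Proof.* A parity of $d$ bits and its complement are conical $d$-juntas. Substituting them gives the upper bound.

For the lower bound, let $Z_x$ consist of independent blocks, the $i$th uniform among strings of parity $x_i$. The expectation of a term factors over the blocks. A block contributes a constant unless the term contains all $d$ of its variables, in which case it contributes $2^{1-d}$ times a literal of $x_i$. Apply Lemma 7 with $\ell=\lfloor k/d\rfloor$. ∎

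## 3. Proof of Theorem 1

Write $\lambda=\lambda_\epsilon$ and $\alpha=\alpha(\epsilon)$.

**The lower bound.** Take $A_0,A_1$ from Lemma 6, of degree at most $\mathsf{PostR}_\epsilon(f)$, and set
$$P=(1+\alpha)A_1,\qquad Q=A_1+\frac{A_0}{\alpha\lambda}.$$
Then $Q>0$ on $D$. On a 0-input, $Q\ge(1+1/\alpha)A_1$, so $0\le P/Q\le\alpha$. On a 1-input,
$$A_1\le Q\le\Big(1+\frac1{\alpha\lambda^2}\Big)A_1=\frac{1+\alpha}{1-\alpha}A_1,$$
so $1-\alpha\le P/Q\le1+\alpha$.

**Condition (3).** Suppose that $\mathsf{DL}(f)>w$. We show that (3) fails.

Run Rivest's greedy procedure [13], starting from $S=D$. Look for a term of width at most $w$ whose satisfying points in $S$ form a nonempty set on which $f$ is constant. Append it to the list, delete those points from $S$, and repeat.

Since $\mathsf{DL}(f)>w$, the procedure stops with $S\ne\emptyset$. At that point:

> For every $x\in S$ and every $w$-element set $W\subseteq[N]$, some $y\in S$ agrees with $x$ on $W$ and has $f(y)\ne f(x)$.

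For a conical $d$-junta $A$, let $m_b(A)$ be its maximum on $S\cap f^{-1}(b)$. Put $K=\binom Nd/\binom wd$. We claim that
$$m_b(A)\le K\,m_{1-b}(A).\tag{5}$$

By multiplying terms by factors $x_i+(1-x_i)$, we may assume that all terms of $A$ have width exactly $d$. Let $A_W$ be the part of $A$ formed by terms whose variables lie in $W$. For a uniformly random $w$-set $W$, we have $\mathbb E\,A_W(x)=A(x)/K$.

Take $x$ attaining $m_b(A)$, a set $W$ with $A_W(x)\ge A(x)/K$, and a point $y$ as above. Then
$$A(y)\ge A_W(y)=A_W(x)\ge A(x)/K,$$
which proves (5).

Now let $P/Q$ be a degree-$d$ approximation to $f$ with error $\epsilon$. Applying (5) twice gives
$$(1-\epsilon)\,m_1(Q)\le m_1(P)\le K\,m_0(P)\le K\epsilon\, m_0(Q)\le K^2\epsilon\, m_1(Q).$$
Since $m_1(Q)>0$, we get $\lambda\le K^2$, so (3) fails. Together with (4), this proves the claim about (3). Taking $w=d$ gives the equality statement.

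**The explicit upper bound.** Put $w=d+\lfloor(N-d+1)\lambda^{-1/(2d)}\rfloor$. Then $d\le w\le N$, and
$$\frac{\binom Nd}{\binom wd}=\prod_{i=0}^{d-1}\frac{N-i}{w-i}\le\Big(\frac{N-d+1}{w-d+1}\Big)^d<\sqrt\lambda.$$
Hence $\mathsf{PostR}_\epsilon(f)\le w$. The bound $2d$ is (2) with $\delta=\epsilon$. ∎

## 4. Totalization

**Definition.** A *$t$-private description* of a nonempty set $D\subseteq\{0,1\}^n$ consists of a CNF $\Phi(x,y)$ of width at most 3, and a random string $Y_x$ for each $x\in D$, with the following properties.

1. If $\Phi(x,y)=1$, then $x\in D$. If $x\in D$, then $\Phi(x,Y_x)=1$ always.
2. For each set $I$ of at most $t$ variables of $\Phi$, there is a set $J\subseteq[n]$ with $|J|\le|I|$ such that, for $x\in D$, the distribution of $(x,Y_x)|_I$ depends only on $x|_J$.

Its *size* is the number of variables of $\Phi$, including those of $x$.

### 4.1 From descriptions to total functions

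**Lemma 9.** If the domain of $f$ has a $t$-private description of size $S$, then there is a monotone total $F$ on $2S$ bits such that, for every $M$,
$$\min\{M(f),t+1\}\le M(F)\le\max\{M(f),3\}.$$

*Proof.* The input of $F$ is a pair $u,v\in\{0,1\}^S$, where $u=(x,y)$. Define
$$V_1=\sum_j u_jv_j,\qquad V_0=\sum_j(1-u_j)(1-v_j)+\#\{\text{clauses of }\Phi\text{ violated by }u\}.$$
Both are integer-valued conical 3-juntas. Set
$$F(u,v)=\begin{cases}1&\text{if }V_1>0,\\ 0&\text{if }V_1=0<V_0,\\ f(x)&\text{if }V_1=V_0=0.\end{cases}$$
In the last case $\Phi(u)=1$, so $f(x)$ is defined.

*Monotonicity.* Suppose $F(u,v)=1$. If $V_1>0$, this remains true when a bit is raised. Otherwise $v$ is the complement $\bar u$ of $u$, and raising any bit makes $V_1$ positive.

*Upper bound.* Regard a pair of conical juntas for $f$ as polynomials in $x$ on the whole cube. Replace it by
$$(A_0+HV_0,\ A_1+H'V_1)\qquad\text{or}\qquad\frac{P+H'V_1}{Q+HV_0+H'V_1},$$
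according to the measure. Nothing changes where $V_0=V_1=0$. Choose $H$ large enough that the requirements for value 0 hold wherever $V_1=0<V_0$. Then choose $H'$ large enough that the requirements for value 1 hold wherever $V_1>0$. Both choices are possible because the cube is finite and $\epsilon>0$.

*Lower bound.* Suppose $k=M(F)\le t$. Let $Z_x=(u,\bar u)$ with $u=(x,Y_x)$, so that $F(Z_x)=f(x)$. A term of width at most $k$, evaluated at $Z_x$, depends on at most $k$ coordinates of $u$. By privacy, its expectation is a nonnegative function of at most $k$ bits of $x$. Every such function is a conical $k$-junta, so Lemma 7 gives $M(f)\le k$. ∎

### 4.2 Describing a congruence

We use Pippenger's bounded-degree superconcentrators [12]. For each $n$ there is a directed graph with $O(n)$ vertices, bounded degree, $n$ inputs and $n$ outputs, in which any $r$ inputs are joined to any $r$ outputs by $r$ vertex-disjoint paths, for every $r\le n$.

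**Lemma 10.** Let $q\ge2$ and $t<n/3$. Every nonempty set of the form $D=\{x\in\{0,1\}^n:|x|\equiv c\pmod q\}$ has a $t$-private description of size $O(n\log q)$.

*Proof.* **Construction.** Add *terminals* $\tau_1,\dots,\tau_n$ to a superconcentrator, joining $\tau_i$ to the $i$th input and the $i$th output. Connectivity below ignores edge directions. All terminals lie in one component, which we call $G$. Orient its edges arbitrarily and fix a nonterminal vertex $\rho$.

Define $b_x(\tau_i)=x_i$, $b_x(\rho)=-c$, and $b_x(v)=0$ at all other vertices. Consider labellings $\varphi:E(G)\to\mathbb Z_q$ satisfying
$$\sum_{e\text{ out of }v}\varphi(e)-\sum_{e\text{ into }v}\varphi(e)\equiv b_x(v)\pmod q\qquad\text{for every }v.\tag{6}$$
On a connected graph, such a system is solvable exactly when its right-hand sides sum to zero. Necessity follows by summing the equations, and sufficiency by solving along a spanning tree. So (6) is solvable exactly when $x\in D$.

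Encode the labels in binary. The *local data* at a vertex are its incident labels, together with $x_i$ if the vertex is $\tau_i$. At each vertex, a fan-in-two circuit of size $O(\log q)$ checks from the local data that the labels are in range and that (6) holds.

Introduce one variable per gate. Let $\Phi$ say that all gates are evaluated correctly and all checks accept. This is a CNF of width at most 3 with $O(n\log q)$ variables and clauses. Let $Y_x$ consist of a uniformly random solution of (6) and the resulting gate values. Property 1 holds.

**Privacy.** Every variable of $\Phi$ is determined by the local data at a single vertex. So a set $I$ of $k\le t$ variables is determined by the local data on a set $X$ of at most $k$ vertices. Say $X$ contains $k_1$ terminals and $k_2$ other vertices.

We claim that the components of $G-X$ cannot be split into two groups that each contain more than $k_2$ terminals. If they could, choose $k_2+1$ terminals from each group. The superconcentrator has $k_2+1$ disjoint paths from the inputs attached to the first chosen set to the outputs attached to the second. These paths contain no terminals, so one of them avoids $X$. It connects the two groups, a contradiction.

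Next, some component $B$ of $G-X$ contains more than $k_2$ terminals. Otherwise, add components to a group one at a time until it has more than $k_2$ terminals. It then has at most $2k_2$. The remaining components have at least $n-k_1-2k_2>k_2$ terminals, because $n>3k$. This contradicts the claim.

By the claim again, the components other than $B$ contain at most $k_2$ terminals in total. Therefore $J=\{i:\tau_i\notin B\}$ has size at most $k_1+k_2\le k$.

Suppose $x,x'\in D$ agree on $J$. Then $b_{x'}-b_x$ is supported on $B$ and sums to zero modulo $q$. Since $B$ is connected, some labelling $\psi$ supported on the edges inside $B$ solves (6) with right-hand side $b_{x'}-b_x$.

The map $\varphi\mapsto\varphi+\psi$ is a bijection from the solutions for $x$ to the solutions for $x'$. It leaves the local data on $X$ unchanged. This proves property 2. ∎

### 4.3 Describing an arbitrary promise

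**Lemma 11.** Suppose a nonempty set $D\subseteq\{0,1\}^n$ is decided by a fan-in-two circuit of size $s$. For every $t\ge1$, it has a $t$-private description of size $O(t^2(n+s))$.

*Proof.* We may assume that all gates are NAND gates. Put $m=3t+1$. For each node $a$ of the circuit, including the input nodes, introduce *shares* $a_1,\dots,a_m$. For each gate $g=\mathrm{NAND}(a,b)$, introduce variables $p^g_{ij}$, with width-3 clauses enforcing $p^g_{ij}=a_ib_j$. Call the bits of $x$, the shares and the products the *base variables*.

Impose the following equations modulo 2:
$$\begin{aligned}
x_i+\textstyle\sum_j a_j&\equiv0&&\text{if $a$ is the $i$th input node},\\
\textstyle\sum_{i,j}p^g_{ij}+\sum_jg_j&\equiv1&&\text{for each gate }g,\\
\textstyle\sum_j o_j&\equiv1&&\text{for the output node }o.
\end{aligned}$$
Each equation involves more than $3t$ and at most $O(t^2)$ variables. Enforce it by the $t$-private description from Lemma 10, using fresh auxiliary variables. The total size is $O(t^2(n+s))$.

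In any satisfying assignment, induction shows that the parity of each node's shares is that node's value on $x$. Hence $x\in D$.

For $x\in D$, generate $Y_x$ as follows. Independently for each node, choose uniformly random shares of the correct parity. Compute the products. Then sample the auxiliary variables of each equation independently, according to its private description. Property 1 holds.

For property 2, let $I$ be a set of $k\le t$ variables, and condition on all base variables. If $I$ contains $k_e$ auxiliary variables of equation $e$, their conditional distribution depends only on a fixed set of at most $k_e$ base variables. Different equations are conditionally independent. Including the base variables that lie in $I$, we obtain a fixed set $I'$ of at most $k$ base variables whose values determine the conditional distribution on $I$.

The variables in $I'$ are determined by at most $k$ bits of $x$ and at most $2k<m$ shares. Any collection of fewer than $m$ shares is uniformly distributed, whatever $x$ is. So the distribution on $I$ depends only on those bits of $x$. ∎

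**Proof of Theorem 2.** Apply Lemmas 11 and 9 with $t=n$, and note that $M(f)\le n$. ∎

## 5. Extremal functions

For $1\le w<n/2$, let $E_{n,w}$ be the partial function on $n$ bits that equals 0 when $|x|=w$ and 1 when $|x|=n-w$. For $0\le k\le w$, put
$$K_k=\binom{n-w}{k}\Big/\binom wk.$$
Then $1=K_0\le K_1\le\dots\le K_w$.

**Lemma 12.** Let $0\le k\le w$.

1. $\mathsf{PostR}_\epsilon(E_{n,w})\le k$ if and only if $\lambda_\epsilon\le K_k$.
2. If $\lambda_\epsilon\le K_k^2$, then $\mathsf{rdeg}^+_\epsilon(E_{n,w})\le k$.

*Proof.* The functions $B_1=\binom{|x|}{k}$ and $B_0=\binom{n-|x|}{k}$ are conical $k$-juntas. Their ratio $B_1/B_0$ is $K_k$ on 1-inputs and $1/K_k$ on 0-inputs. By Lemma 6, this proves the "if" direction of part 1.

The function $(1-\epsilon)B_1/(K_kB_0)$ equals $1-\epsilon$ on 1-inputs and $(1-\epsilon)/K_k^2$ on 0-inputs. This proves part 2.

For the remaining direction, let $\mu_b$ denote the average over all $b$-inputs. A term with $i$ positive and $j$ negative literals has average $(s)_i(n-s)_j/(n)_{i+j}$ on strings of weight $s$, where $(s)_i$ is the falling factorial. For $i+j\le k$, the ratio of its $\mu_1$-average to its $\mu_0$-average is therefore $K_i/K_j$. Hence every conical $k$-junta $A$ satisfies $\mu_b(A)\le K_k\,\mu_{1-b}(A)$.

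For $A_0,A_1$ as in Lemma 6, this gives
$$0<\mu_1(A_1)\le K_k\,\mu_0(A_1)\le\frac{K_k}{\lambda_\epsilon}\mu_0(A_0)\le\frac{K_k^2}{\lambda_\epsilon}\mu_1(A_0)\le\frac{K_k^2}{\lambda_\epsilon^2}\mu_1(A_1).$$
Thus $\lambda_\epsilon\le K_k$. ∎

### Proof of Theorem 3

In (a)–(c) we construct partial functions for every $d\ge1$. When $d\ge3$, Theorem 2 makes them monotone and total without changing the relevant values.

**(a)** Let $k=\lceil2\ln\lambda_\delta/\ln\lambda_\epsilon\rceil$ and $n=w+\lceil w\sqrt{\lambda_\epsilon}\rceil$. Then $K_1^2\ge\lambda_\epsilon$, so $\mathsf{rdeg}^+_\epsilon(E_{n,w})=1$. As $w\to\infty$,
$$K_{k-1}\longrightarrow\lambda_\epsilon^{(k-1)/2}<\lambda_\delta.$$
For large $w$, Lemma 12 and (2) give $\mathsf{PostR}_\delta(E_{n,w})=k$. By Lemma 8, the function $h=E_{n,w}\circ\oplus_d$ has $\mathsf{rdeg}^+_\epsilon(h)=d$ and $\mathsf{PostR}_\delta(h)=kd$.

**(b)** Take $h$ from (a) with $\delta=\epsilon$, so its two measures are $d$ and $2d$. Define $g(u,v)=h(u)$, under the promise that $u$ is in the domain of $h$ and that $v\in\{0,1\}^b$ has parity $h(u)$. Clearly $M(g)\le\min\{M(h),b\}$.

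Average over $v$ of the required parity. Every term of width less than $b$ becomes a constant times a term in $u$ of no greater width. By Lemma 7, $M(g)<b$ implies $M(h)\le M(g)$. Thus $M(g)=\min\{M(h),b\}$, and $g$ attains the pair $(d,b)$.

**(c)** Let $n$ be large and $w=\lfloor\epsilon n\rfloor$. Let $f$ equal 0 when $|x|\le w$ and 1 when $|x|\ge n-w$. Outputting a random input bit shows that $\mathsf{PostR}_\epsilon(f)=1$.

Suppose $P/Q$ is a degree-one approximation to $f$ with error $\eta$. Let $p(s),q(s)$ be the averages of $P,Q$ over strings of weight $s$, and put $r=(1+\eta)q-p$.

The functions $p$ and $r$ are affine in $s$, and are nonnegative at $s=0$ and $s=n$. So each is a nonnegative combination of $s$ and $n-s$. Its values at $w$ and $n-w$ are therefore within a factor $\kappa=(n-w)/w$ of each other.

The approximation conditions give
$$p(w)\le\eta\, q(w)\le\eta\, r(w),\qquad r(n-w)\le2\eta\, q(n-w)\le\frac{2\eta}{1-\eta}\,p(n-w).$$
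Consequently,
$$0<p(n-w)\le\kappa\, p(w)\le\kappa\eta\, r(w)\le\kappa^2\eta\, r(n-w)\le\frac{2\kappa^2\eta^2}{1-\eta}\,p(n-w).$$
As $n\to\infty$, $\kappa\to\lambda_\epsilon$. But $\eta<\alpha(\epsilon)$ means that $2\lambda_\epsilon^2\eta^2<1-\eta$, a contradiction for large $n$. Hence $\mathsf{rdeg}^+_\eta(f)\ge2$, and by Lemma 8 the function $f\circ\oplus_d$ has the required properties.

**(d)** Put $w=2d-1$. Consider a function on $N<N_0$ bits with $\mathsf{rdeg}^+_\epsilon=d$. It has $\mathsf{PostR}_\epsilon\le w$: this is trivial if $N<w$, and follows from (3) otherwise.

Now take $n=N_0+w$. By the definition of $N_0$, we have $K_d^2\ge\lambda_\epsilon$. For sufficiently small $\epsilon$,
$$K_w=\binom{N_0}{2d-1}=O_d\big(\lambda_\epsilon^{1-1/(2d)}\big)<\lambda_\epsilon.$$
Lemma 12 gives $\mathsf{rdeg}^+_\epsilon(E_{n,w})\le d$ and $\mathsf{PostR}_\epsilon(E_{n,w})\ge2d$. By (1), both are equalities.

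The domain of $E_{n,w}$ has a circuit of size $O(n)$, since a balanced tree of binary adders computes $|x|$ in linear size. Apply Lemmas 11 and 9 with $t=2d-1$. For $d\ge3$, this gives a monotone total $F$ on $O(d^2N_0)$ bits with $\mathsf{rdeg}^+_\epsilon(F)\le d$ and $\mathsf{PostR}_\epsilon(F)\ge2d$. Again both are equalities. ∎

### Proof of Theorem 4

Let $E=E_{4w,w}$. Its domain is exactly
$$\{x\in\{0,1\}^{4w}:|x|\equiv w\pmod{2w}\}.$$
Apply Lemmas 10 and 9 with $t=w$. This gives a monotone total $F$ on $O(w\log w)$ bits. Choose $w=\Theta(N/\log N)$ so that this number is at most $N$, and pad with unused variables.

Here $K_1=3$. Lemma 12 gives $\mathsf{PostR}_{1/4}(E)=1$ and $\mathsf{rdeg}^+_{1/10}(E)=1$. By Lemma 9 and (2),
$$\mathsf{PostR}_{1/4}(F)\le3,\qquad \mathsf{PostR}_\delta(F)\le\max\{3,\lceil\log_3\lambda_\delta\rceil\}.$$

For $1\le k\le w$, we have $K_k\le(3ew/k)^k/(w/k)^k=(3e)^k$. Lemmas 12 and 9 therefore give
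$$\mathsf{PostR}_\delta(F)\ge\min\Big\{w+1,\ \frac{\ln\lambda_\delta}{\ln(3e)}\Big\}.$$
This proves the asserted estimate for $2^{-w}\le\delta\le1/4$. Letting $\delta\to0$ and using (4) gives $\mathsf{DL}(F)\ge w+1$.

Finally, at error $1/4$ we may start the construction of Lemma 9 from $A_1=|x|$ and $A_0=4w-|x|$, and take $H,H'$ to be integers of size $N^{O(1)}$. All coefficients are then integers, with sum $N^{O(1)}$. So the algorithm of Lemma 6 avoids $\perp$ with probability $N^{-O(1)}$. ∎

## 6. Zero error

**Proof of Proposition 5.** If $A_0,A_1$ are the output probabilities of a zero-error algorithm, then $f=A_1/(A_0+A_1)$. This gives the first inequality.

The second follows de Wolf's argument for nondeterministic polynomials [16]. Suppose $f=P/Q$ with $P,Q$ conical $d$-juntas. The multilinear polynomial $R=Q-P$ has degree at most $d$ and vanishes exactly on the 1-inputs. Also, $f=1$ wherever a term of $P$ with positive coefficient is satisfied.

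We compute $f$ deterministically, maintaining the subcube fixed by the queries so far. If $f$ is constant there, stop. Otherwise choose a 1-input in the subcube, and a term $T$ of $P$ with positive coefficient that it satisfies.

The restriction of $R$ to the subcube is nonzero, but becomes identically zero when the free variables of $T$ are set to satisfy $T$. So each of its highest-degree monomials contains one of those variables. Querying them costs at most $d$ queries and lowers the degree, whatever the answers are. After at most $d$ rounds, $R$ is constant on the subcube, and hence so is $f$. Thus $\mathsf{PostR}_0(f)\le d^2$.

For tightness, Pabbaraju [11] constructs unambiguous DNFs of width $O(k)$ whose 0-certificate complexity is $\Omega(k^2)$. An unambiguous DNF equals the sum of its terms, so $\mathsf{rdeg}^+_0=O(k)$, with $Q=1$. In a zero-error algorithm, every leaf that outputs 0 and is reached with positive probability is a 0-certificate. Hence $\mathsf{PostR}_0=\Omega(k^2)$. ∎

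Two questions remain open here: whether Theorem 3 holds for total functions when $d\le2$, and whether the factor $\log N$ in Theorem 4 can be removed.
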